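\documentclass[letterpaper]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gam}{\widetilde{\Gamma}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\begin{center}
{\LARGE Kodaira--Thurston $\vartheta$-functions as Fourier series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kirwin and Uribe decomposed the space of $L^2$-sections of the $k$-th power of a prequantum line bundle on the Kodaira--Thurston manifold into $4k^2$ copies of one irreducible representation of a three-step nilpotent group. Their proof uses the orbit method and the theorems of Moore and Richardson. We give a proof which uses only Euclidean Fourier analysis. If the representation is realized by means of the central torus of the manifold, then the periodizing maps add up to a single Fourier series in two variables, and the $4k^2$ summands are the classes of frequencies modulo $2k$.

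We also give short proofs of the accompanying results on Lagrangian foliations and on the Laplacian. The spectral gap is obtained for every $k\geq1$, with explicit constants.
\end{abstract}

\section{Introduction}

A classical $\vartheta$-function of level $N$ is a Fourier series, and its characteristic records the class modulo $N$ of the frequencies which occur in it. The aim of this note is to show that the same description proves the main theorem of Kirwin and Uribe \cite{KU} on the $\vartheta$-functions of the Kodaira--Thurston manifold.

We first state the results. We then recall the classical argument, compare our proof with the earlier ones, and outline the paper. Numbered references to \cite{KU} are to the arXiv version.

\subsection{Main results}

The Kodaira--Thurston manifold is $M=\Gamma_0\backslash G$, where $G=\operatorname{Heis}(3)\times\R$ and $\Gamma_0$ is its group of integer points. A central extension $\Gt$ of $G$ acts on the sections of a prequantum line bundle $\ell\to M$ and of its powers. For $k\neq0$, let $V_k\simeq L^2(\R^2)$ be the induced representation of $\Gt$ attached to the linear form $(0,0,0,0,-2k)$ on its Lie algebra. All of these objects are written out in Section \ref{sec:prelim}. The main theorem of \cite{KU} (Theorem 1.1 there, together with the decomposition (1.1)) is the following.

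\begin{theorem}\label{thm:main}
Let $k\in\Z\setminus\{0\}$. Then $V_k$ is irreducible, and there are $4k^2$ isometries $\theta_k^j:V_k\to L^2(M,\ell^{\otimes k})$ which commute with $\Gt$, have mutually orthogonal images, and satisfy
\[
L^2(M,\ell^{\otimes k})=\bigoplus_j\theta_k^j(V_k).
\]
\end{theorem}

\paragraph{Example}
Put $N=2k$ and $\e(r)=e^{2\pi ir}$, and split the coordinates of $G$ into $p=(x,y)$ and the central pair $q=(z,t)$. The index $j=(j_1,j_2)$ runs over $\{0,\dots,|N|-1\}^2$. Lifted to $G$, the $j$-th summand consists of the functions
\[
\e(Np\cdot q)\sum_{n=(a,b)\in\Z^2}\e\big((j+Nn)\cdot q\big)\,\e\big(-bx(j_1+Na+kx)\big)\,f(p+n)
\]
with $f\in L^2(\R^2)$. Each vector of $\Z^2$ occurs exactly once among the frequencies $j+Nn$. The proof of Theorem \ref{thm:main} consists of deriving this formula and applying Parseval's theorem to it.\hfill$\square$

\medskip
The remaining results are not needed for Theorem \ref{thm:main}. We include them to show that the rest of the theory is equally accessible. First, $V_k$ can be induced from any subordinate subalgebra, and every rational choice gives its own periodizing maps; compare \cite[Cor.~5.6]{KU}.

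\begin{theorem}\label{thm:models}
Let $k\neq0$, let $\mathfrak a$ be a subordinate subalgebra, and let $A=\exp\mathfrak a$.
\begin{enumerate}
\item If $\eta$ is a unitary character of $A$ extending the central character of $V_k$, then $\Ind_A^{\Gt}\eta\simeq V_k$.
\item If $A$ is rational, there are $4k^2$ such characters, trivial on the lattice points of $A$, whose periodizing maps are isometries up to a constant and decompose $L^2(M,\ell^{\otimes k})$ orthogonally.
\end{enumerate}
\end{theorem}

The next statement contains \cite[Thm.~1.2]{KU}.

\begin{theorem}\label{thm:lag}
Every subordinate subalgebra induces a Lagrangian foliation of $M$. The subordinate ideals form a family $\mathfrak h^\tau$, $\tau\in\R\cup\{\infty\}$. The foliation of $\mathfrak h^\tau$ is special Lagrangian if $\tau\in\R$, and is a fibration by tori if $\tau\in\mathbb Q\cup\{\infty\}$.
\end{theorem}

Finally, let $\Delta^{(k)}$ be the Laplacian on sections of $\ell^{\otimes k}$ for the left-invariant metric fixed in \cite[Secs.~2.1, 6]{KU}, and let $\Delta_k$ be the corresponding operator on $V_k$. We obtain an effective form\footnote{Theorem 1.4 of \cite{KU} is printed with the shift $4\pi k$, while both $4\pi k$ and $8\pi k$ appear in Section 6.1 there. Our bounds show that $8\pi k$ is the correct one.} of \cite[Thm.~1.4]{KU}.

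\begin{theorem}\label{thm:gap}
For every $k\geq1$, the eigenvalues $\lambda_0\leq\lambda_1\leq\cdots$ of $\Delta_k-8\pi k$, listed with multiplicity, satisfy
\[
0\leq\lambda_0\leq\tfrac14,\qquad\lambda_1\geq7\pi k.
\]
The operator $\Delta^{(k)}$ is unitarily equivalent to the sum of $4k^2$ copies of $\Delta_k$.
\end{theorem}

\subsection{The classical theory and earlier proofs}

The map $f\mapsto\sum_{n\in\Z}f(x+n)\e(nz)$ is unitary from $L^2(\R)$ onto $L^2([0,1)^2)$, because it cuts $f$ into pieces and uses them as Fourier coefficients. This is the Weil--Brezin map, or Zak transform \cite{Weil,Brezin}, which underlies the harmonic analysis of Heisenberg manifolds \cite{AB}. Our proof is modeled on this well-known argument.

Kirwin and Uribe reach Theorem \ref{thm:main} through the general theory of nilmanifolds. They classify the coadjoint orbits of $\Gt$ and apply Kirillov's correspondence \cite{Kirillov}. The multiplicity comes from the formula of Moore \cite{Moore} and Richardson \cite{Richardson}, which they evaluate by finding the integral characters of a subgroup $H^0$ and counting lattice orbits among them. Isometry and orthogonality are quoted from \cite{Richardson}. One could instead take the multiplicity from the theorem of Moore and Wolf \cite{MW} on square integrable representations, but that theorem also rests on Kirillov's theory.

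Fourier expansions have been used in several neighboring problems. The closest is the work of Kath and Ungermann \cite[Sec.~3.2]{KathU} on quotients of groups $\R^n\rtimes\R$, a class which does not contain $\Gt$. They derive the relations among the Fourier coefficients of a general function and express the multiplicities as numbers of lattice orbits. Holt and Zhang \cite{HZ} apply the Weil--Brezin map to functions on $M$, which is the case $k=0$. Yoshida \cite{Yoshida} expands sections along the fibers of Lagrangian fibrations, including $M$, in order to study a Dirac operator.

The simplification made here lies in the choice of the inducing subgroup. We use the preimage $H$ of the center of $G$. Its Lie algebra appears in the list of \cite{KU}, but the computations there are made with $H^0$. The lattice moves the characters of $H$ by the translations $j\mapsto j+Nn$, as it does for a torus, so the orbit count becomes division with remainder. The noncommutativity of $G$ survives only in a factor of modulus one which does not depend on $q$. Isometry, orthogonality, completeness and the number $4k^2$ can then be read from one formula, and none of the theorems just mentioned is needed.

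\subsection{Summary}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}, followed by the transformation rules. Theorems \ref{thm:models}, \ref{thm:lag} and \ref{thm:gap} are proved in Sections \ref{sec:models}, \ref{sec:lag} and \ref{sec:gap}, respectively.

\section{Preliminaries}\label{sec:prelim}

We keep the coordinates of \cite{KU}. The group $G$ is $\R^4$, and $\Gt$ is $G\times\R$, with products
\begin{gather*}
(x,y,z,t)(x',y',z',t')=(x+x',\,y+y',\,z+z'-yx',\,t+t'),\\
(g,u)(g',u')=(gg',\,u+u'+\psi(g,g')),\qquad\psi(g,g')=zx'+ty'-\tfrac12yx'^2.
\end{gather*}
The lattices are $\Gamma_0=\Z^4$ and $\Gam=\Z^4\times\frac12\Z$. We write elements of $\Gt$ as $(p,q,u)$, with $p=(x,y)$ and $q=(z,t)$. The map $p:\Gt\to\R^2$ is a homomorphism, and its kernel
\[
H=\{(0,q,u)\}
\]
is abelian. Put $s(p)=(p,0,0)$. We will use three cases of the group law:
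\begin{align}
(0,q',u')(p,q,u)&=(p,\,q+q',\,u+u'+p\cdot q'),\label{eq:left}\\
(p,q,u)(0,q',u')&=(p,\,q+q',\,u+u'),\label{eq:right}\\
s(a,b)(x,y,z,t,u)&=(x+a,\,y+b,\,z-bx,\,t,\,u-\tfrac12bx^2).\label{eq:shift}
\end{align}
Throughout, $N=2k\neq0$, $I=[0,1)^2$ and $J=\{0,\dots,|N|-1\}^2$. On every space of functions on $\Gt$, the group acts by right translation: $(\rho(g')F)(g)=F(gg')$.

\subsection{Prequantum bundles}

The line bundle $\ell$ is associated to the circle bundle $P=\Gam\backslash\Gt\to M$. As in \cite{KU}, we identify $L^2(M,\ell^{\otimes k})$ with the space $L^2_k(P)$ of measurable functions $F$ on $\Gt$ such that
\begin{equation}\label{eq:sections}
F(\gamma g)=F(g)\quad(\gamma\in\Gam),\qquad F(p,q,u)=\e(-Nu)F(p,q,0),
\end{equation}
and $|F|\in L^2(M)$. The cube $I\times I$ is a fundamental domain for $\Gamma_0$, as one sees by reducing first $p$ and then $q$. Thus, giving $M$ volume one,
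\begin{equation}\label{eq:norm}
\|F\|^2=\int_{I\times I}|F(p,q,0)|^2\,dp\,dq.
\end{equation}

\subsection{Induced representations}

Let $\eta$ be a unitary character of a closed connected subgroup $A\subset\Gt$. Then $\Ind_A^{\Gt}\eta$ is the space of measurable functions $\phi$ with $\phi(ag)=\eta(a)\phi(g)$ for $a\in A$ and $|\phi|\in L^2(A\backslash\Gt)$. For $j\in\R^2$ put
\[
\chi_j(0,q,u)=\e(j\cdot q-Nu),\qquad V_k^j=\Ind_H^{\Gt}\chi_j,\qquad V_k=V_k^0.
\]
By \eqref{eq:left}, the elements of $V_k^j$ are the functions
\begin{equation}\label{eq:model}
\phi(p,q,u)=\e\big(j\cdot q+N(p\cdot q-u)\big)f(p),\qquad f\in L^2(\R^2),
\end{equation}
and $\|\phi\|=\|f\|$. A left or right translation of $\phi$ just translates $|f|$, and so preserves the norm.

\section{Representation theory of $\Gt$ (Part I): the decomposition}\label{sec:main}

\begin{lemma}\label{lem:irr}
The representation $V_k$ is irreducible, and each $V_k^j$ is unitarily equivalent to it.
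\end{lemma}

\begin{proof}
By \eqref{eq:left} and \eqref{eq:right}, $s(\xi)(0,q,u)=(0,q,u-\xi\cdot q)s(\xi)$. Hence the left translation $\phi\mapsto\phi(s(j/N)\,\cdot\,)$ maps $V_k$ unitarily onto $V_k^j$, and it commutes with $\rho$.

Let $\phi,\phi'\in V_k$ correspond to $f,f'$, and suppose that $\phi'$ is orthogonal to $\rho(\Gt)\phi$. We must show that $\phi$ or $\phi'$ vanishes. Let $f_\xi$ correspond to $\rho(s(\xi))\phi$, so that $|f_\xi(p)|=|f(p+\xi)|$. By \eqref{eq:right}, the operator $\rho(0,q,0)$ is multiplication by $\e(Np\cdot q)$. The integrable function $f_\xi\overline{f'}$ therefore has Fourier transform zero, and vanishes almost everywhere. As this holds for every $\xi$,
\[
\|f\|^2\|f'\|^2=\iint|f(p+\xi)f'(p)|^2\,dp\,d\xi=0.
\]
\end{proof}

\subsection{Periodizing maps}

Let $j\in J$. Since $j$ is integral and $N$ is even, $\chi_j$ is trivial on $\Gam\cap H$. For $\phi\in V_k^j$ with $f$ compactly supported, we may therefore form the locally finite sum
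\[
(\Theta_k^j\phi)(g)=\sum_{\gamma\in(\Gam\cap H)\backslash\Gam}\phi(\gamma g)=\sum_{n\in\Z^2}\phi(s(n)g).
\]
Such $\phi$ form a dense invariant subspace. The first expression shows that $\Theta_k^j\phi$ satisfies \eqref{eq:sections} and that $\Theta_k^j$ commutes with $\rho$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $j\in J$ take $\phi_j\in V_k^j$ as above, corresponding to $f_j$. Substituting \eqref{eq:shift} in \eqref{eq:model} gives
\begin{equation}\label{eq:key}
\sum_{j\in J}(\Theta_k^j\phi_j)(p,q,0)=\e(Np\cdot q)\sum_{j\in J,\ n\in\Z^2}\e\big((j+Nn)\cdot q\big)\,c_{j,n}(p)\,f_j(p+n),
\end{equation}
where $c_{j,n}(p)=\e(-bx(j_1+Na+kx))$ for $n=(a,b)$. On $I\times I$, the right side is obtained from $(f_j)$ in three steps.
\begin{enumerate}
\item Form the functions $c_{j,n}(p)f_j(p+n)$, $p\in I$. The squares $I+n$ tile the plane and $|c_{j,n}|=1$, so this is a unitary map of $\bigoplus_JL^2(\R^2)$ onto $\bigoplus_{J\times\Z^2}L^2(I)$.
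\item Sum the Fourier series in $q$ which has these coefficients at the frequencies $j+Nn$. The map $(j,n)\mapsto j+Nn$ is a bijection $J\times\Z^2\to\Z^2$, and the exponentials are an orthonormal basis of $L^2(I)$. So this is a unitary map onto $L^2(I\times I)$.
\item Multiply by $\e(Np\cdot q)$, which is again unitary.
\end{enumerate}
By \eqref{eq:norm}, restriction to $I\times I$ is isometric on $L^2_k(P)$. It follows that $(\phi_j)\mapsto\sum_j\Theta_k^j\phi_j$ extends to a unitary map of $\bigoplus_{j\in J}V_k^j$ \emph{onto} $L^2_k(P)$, which commutes with $\rho$ by continuity. Since $|J|=4k^2$, the theorem follows on composing each $\Theta_k^j$ with the equivalence $V_k\to V_k^j$ of Lemma \ref{lem:irr}.
\end{proof}

\subparagraph{Remark}
The summands have an intrinsic description. By \eqref{eq:left} and \eqref{eq:key}, left translation by $(0,q',0)$ with $q'\in\frac1N\Z^2$ acts on the $j$-th summand as the scalar $\e(j\cdot q')$. So the summands are the joint eigenspaces of the $N$-torsion points of the central torus $\R^2/\Z^2$.\hfill$\square$

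\subsection{Transformation rules}

The $\vartheta$-function of a section $F\in L^2_k(P)$ is the function $\vartheta(g)=F(g,0)$ on $G$. For $\gamma\in\Gamma_0$ we have $(\gamma,0)(g,0)=(\gamma g,\psi(\gamma,g))$, so \eqref{eq:sections} gives at once\footnote{The multiplier also equals $\exp\{-4\pi ik\psi(\gamma^{-1},\gamma g)\}$. In the introduction of \cite{KU} it is printed with $g$ in place of $\gamma g$. The two expressions agree on the four standard generators.}
\[
\vartheta(\gamma g)=\exp\{4\pi ik\,\psi(\gamma,g)\}\,\vartheta(g).
\]
For the four standard generators of $\Gamma_0$ the multipliers are $1$, $e^{-2\pi ikx^2}$, $e^{4\pi ikx}$ and $e^{4\pi iky}$, as in \cite{KU}.

\section{Representation theory of $\Gt$ (Part II): other subordinate subalgebras}\label{sec:models}

The Lie algebra of $\Gt$ has the basis of left-invariant fields
\begin{equation}\label{eq:fields}
X_1=\partial_x-y\partial_z+z\partial_u,\quad X_2=\partial_y+t\partial_u,\quad X_3=\partial_z,\quad T=\partial_t,\quad U=\partial_u,
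\end{equation}
and its quotient by $\R U$ is $\mathfrak g=Lie(G)$. Denoting components in this basis again by $(p,q,u)$, we have
\begin{equation}\label{eq:bracket}
[X,X']=(xy'-yx')X_3-\sigma(X,X')U,\qquad\sigma(X,X')=p\cdot q'-p'\cdot q.
\end{equation}
The symplectic form of $M$ is the left-invariant form $\omega=2\pi\sigma=2\pi(dx\wedge dz+dy\wedge dt)$. A subalgebra is \emph{subordinate} if $(0,0,0,0,-N)$ annihilates its brackets and it has the largest dimension possible under this condition.

\begin{lemma}\label{lem:sub}
The subordinate subalgebras are the spaces $\mathfrak a=L\oplus\R U$, where $L$ is a Lagrangian subalgebra of $\mathfrak g$. Each is abelian and is its own centralizer, and the $p$-components of its elements lie on one line.
\end{lemma}

\begin{proof}
The condition on brackets says that $\sigma$ vanishes on $\mathfrak a$. Such a subspace has dimension at most $3$, with equality exactly when it is $L\oplus\R U$ for a Lagrangian $L$. The subalgebra $\mathfrak h=Lie(H)$ attains this bound. Now $L\oplus\R U$ is a subalgebra exactly when $L$ is a subalgebra of $\mathfrak g$. In that case $L$ is nilpotent of dimension two, hence abelian, so both terms of the bracket \eqref{eq:bracket} vanish on $\mathfrak a$. Finally, a vector commuting with $\mathfrak a$ is $\sigma$-orthogonal to $L$, and so lies in $\mathfrak a$.
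\end{proof}

The first part of Theorem \ref{thm:models} is the usual change of polarization by a Fourier transform (cf.\ \cite{Kirillov}). We use induction in stages \cite[Ch.~6]{Folland}: for closed subgroups $A\subset Q\subset\Gt$, one has $\Ind_A^{\Gt}\eta\simeq\Ind_Q^{\Gt}\Ind_A^Q\eta$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:models}(1)]
Choose $j\in\R^2$ with $\chi_j=\eta$ on $A\cap H$. If $A=H$, Lemma \ref{lem:irr} applies. Otherwise, Lemma \ref{lem:sub} and \eqref{eq:bracket} let us write
\[
\mathfrak a=\spn\{Y,W,U\},\qquad\mathfrak h=\spn\{Z,W,U\},\qquad[Z,Y]=U.
\]
Adding multiples of $U$ to $Y$ and $Z$, we arrange that $\eta(\exp rY)=\chi_j(\exp rZ)=1$ for all $r$. Let $Q=\exp(\mathfrak a+\mathfrak h)$. Identify $\Ind_H^Q\chi_j$ and $\Ind_A^Q\eta$ with $L^2(\R,dr)$ by restriction to $\exp rY$ and to $\exp rZ$, respectively.

In the first space, $\exp aY$ sends $f(r)$ to $f(r+a)$, and $\exp aZ$ multiplies by $\e(Nar)$. In the second, $\exp aY$ multiplies by $\e(-Nar)$, and $\exp aZ$ sends $f(r)$ to $f(r+a)$. The subgroup $A\cap H$ is central in $Q$ and acts on both by the same scalars. Hence the unitary map $f\mapsto|N|^{1/2}\int f(r')\e(Nrr')\,dr'$ intertwines the two representations of $Q$. Inducing to $\Gt$ gives $\Ind_A^{\Gt}\eta\simeq V_k^j\simeq V_k$.
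\end{proof}

Now let $A$ be \emph{rational}, meaning that $\Gam\cap A$ is a lattice in $A$. The homomorphism $p$ has rank at most one on this lattice, so the lattice has a basis $w_1,w_2,\exp(U/2)$ with $w_1\in H$. Write $w^r=\exp(r\log w)$. For $j\in J$, the character
\[
\eta_j(w_1^{r_1}w_2^{r_2}\exp uU)=\e(j\cdot r-Nu)
\]
is trivial on $\Gam\cap A$. Its periodizing map is
\[
(\Theta\phi)(g)=\sum_{\gamma\in(\Gam\cap A)\backslash\Gam}\phi(\gamma g),\qquad\phi\in\Ind_A^{\Gt}\eta_j.
\]
We take $\phi$ continuous and compactly supported modulo $A$, so that the sum is locally finite. The following computation is a direct version, for our group, of Richardson's orthogonality argument \cite{Richardson}.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:models}(2)]
Suppose that $\gamma\in\Gam$ and $w_i$ have linearly dependent $p$-components $(x,y)$ and $(x',y')$. By \eqref{eq:bracket}, $[\log w_i,\log\gamma]=m_iU$ for some $m_i$, so that $\gamma w_i^r=\exp(-m_irU)w_i^r\gamma$. Setting $r=1$ and comparing last coordinates gives
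\[
m_i\equiv\tfrac12(yx'^2-y'x^2)\equiv\tfrac12(yx'-y'x)=0\pmod\Z.
\]
Consequently
\begin{equation}\label{eq:freq}
\phi(\gamma w_i^rg)=\e\big((j_i+Nm_i)r\big)\phi(\gamma g),\qquad m_i\in\Z.
\end{equation}

We claim that, for $j'\in J$,
\begin{equation}\label{eq:coeff}
\int_I(\Theta\phi)(w_1^{r_1}w_2^{r_2}g)\,\e(-j'\cdot r)\,dr=\delta_{jj'}\,\phi(g).
\end{equation}
Consider the term indexed by $\gamma$. Since $p(w_1)=0$, \eqref{eq:freq} applies with $i=1$, and the $r_1$-integral vanishes unless $j_1=j_1'$ and $m_1=0$. In that case $p(\gamma)$ and $p(w_2)$ are both orthogonal to $q(w_1)\neq0$, so \eqref{eq:freq} applies with $i=2$. The $r_2$-integral then vanishes unless $j_2=j_2'$ and $m_2=0$. But $m_1=m_2=0$ means $\gamma\in A$, by Lemma \ref{lem:sub}. This proves \eqref{eq:coeff}.

Take $\phi'\in\Ind_A^{\Gt}\eta_{j'}$ of the same kind. Unfolding the sum $\Theta\phi'$, and then integrating first over $(\Gam\cap A)\backslash A$ by means of \eqref{eq:coeff}, we get
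\[
\langle\Theta\phi,\Theta\phi'\rangle=\int_{(\Gam\cap A)\backslash\Gt}(\Theta\phi)\,\overline{\phi'}=c\,\delta_{jj'}\langle\phi,\phi'\rangle,
\]
where $c>0$ depends only on the normalization of measures. It remains to see that the images span. By part (1) and Theorem \ref{thm:main}, the sum of the periodizing maps is an injective intertwining operator of $V_k\otimes\mathbb C^{4k^2}$ with itself. By Schur's lemma it is given by a square matrix, so it is surjective.
\end{proof}

\subparagraph{Example}
For $H^0=\{(0,y,z,0,u)\}$, take $w_1=\exp X_3$ and $w_2=\exp(-X_2)$. Then $\eta_{(n,m)}=\e(nz-my-Nu)$, and we recover the maps $\Theta_k^{m,n}$ of \cite{KU}.\hfill$\square$

\section{Lagrangian foliations}\label{sec:lag}

We use the definition of Tomassini and Vezzoni, as given in \cite[Sec.~2.2]{KU}. A Lagrangian foliation is \emph{special} if there are an $\omega$-compatible almost complex structure and a $(2,0)$-form $\varepsilon$ such that $\varepsilon\wedge\bar\varepsilon=\omega^2/2$, the form $\operatorname{Re}\varepsilon$ is closed, and $\operatorname{Im}\varepsilon$ vanishes on the leaves.

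\medskip
\begin{proof}[Proof of Theorem \ref{thm:lag}]
The space $L$ of Lemma \ref{lem:sub} is a Lagrangian subalgebra, so its left translates define a Lagrangian foliation. Also, $\mathfrak a$ is an ideal exactly when $L$ is an ideal of $\mathfrak g$. The center $L=\spn\{X_3,T\}$ gives the ideal $\mathfrak h^\infty=\mathfrak h$. For any other $L$ we have $[\mathfrak g,L]=\R X_3$, so $L$ is an ideal exactly when $X_3\in L$. The $\sigma$-orthogonal of $X_3$ is $\spn\{X_2,X_3,T\}$, so the remaining ideals are
\[
\mathfrak h^\tau=\spn\{X_2+\tau T,X_3,U\},\qquad\tau\in\R.
\]

For real $\tau$, consider the invariant forms $\alpha=dt-\tau\,dy$ and $\beta=dz+y\,dx$. The leaves are given by $dx=\alpha=0$, and $\omega=2\pi(dx\wedge\beta+dy\wedge\alpha)$. Thus $dx+i\beta$ and $dy+i\alpha$ span the $(1,0)$-forms of a compatible almost complex structure, and
\[
\varepsilon=\pi i\,(dx+i\beta)\wedge(dy+i\alpha)
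\]
satisfies $\varepsilon\wedge\bar\varepsilon=\omega^2/2$. Its real part $-\pi(dx\wedge\alpha+\beta\wedge dy)$ is closed, since $d\beta=dy\wedge dx$. Its imaginary part $\pi(dx\wedge dy-\beta\wedge\alpha)$ vanishes on the leaves.

Finally, let $\tau=m/n$ in lowest terms, with $\infty=1/0$. The homomorphism $(x,\,nt-my):G\to\R^2$ has kernel $\exp L\simeq\R^2$ and maps $\Gamma_0$ onto $\Z^2$. It induces a fibration $M\to\R^2/\Z^2$ whose fibers are the orbits of $\exp L$, that is, the leaves. Being compact, these orbits are tori.\footnote{In particular, the ``only if'' in \cite[Thm.~4.3]{KU}, which is not part of Theorem 1.2 there, should be omitted.}
\end{proof}

\section{Harmonic analysis on $P$}\label{sec:gap}

Let $k\geq1$ and $B=4\pi k$. The metric on $M$ is the one for which $X_1,X_2,X_3,T$ are orthonormal. In any unitary representation $\rho$ of $\Gt$, the quadratic form
\[
\mathcal E(v)=\sum_{X\in\{X_1,X_2,X_3,T\}}\|\rho_*(X)v\|^2
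\]
is closed on the common domain of the four generators. Its self-adjoint operator is $\Delta^{(k)}$ on $L^2_k(P)$, and $\Delta_k$ on $V_k$. Theorem \ref{thm:main} therefore identifies $\Delta^{(k)}$ with $4k^2$ copies of $\Delta_k$. Both have discrete spectrum, because $\Delta^{(k)}$ is elliptic and $M$ is compact.

In \cite{KU} the gap is derived from a semiclassical Birkhoff normal form. We observe instead that $\Delta_k$ is exactly a sum of two one-dimensional oscillators, and we estimate the angle between their ground spaces. The same device is familiar from quantum spin chains \cite{FNW}.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:gap}]
Applying \eqref{eq:fields} to \eqref{eq:model} with $j=0$ gives
\[
\mathcal E(f)=\big(\|(\partial_x-iBxy)f\|^2+B^2\|xf\|^2\big)+\big(\|\partial_yf\|^2+B^2\|yf\|^2\big),
\]
and $\partial_x-iBxy=\kappa\,\partial_x\,\kappa^{-1}$ with $\kappa=e^{iBx^2y/2}$. The oscillator $-\partial_r^2+B^2r^2$ has simple eigenvalues $B,3B,\dots$ and ground state $h(r)=(B/\pi)^{1/4}e^{-Br^2/2}$. The second and fourth moments of $h^2$ are $1/(2B)$ and $3/(4B^2)$.

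Let $P_1$ and $P_2$ be the orthogonal projections onto the functions of the form $\kappa\,h(x)v(y)$ and $w(x)h(y)$, respectively. The two parts of $\mathcal E(f)$ are at least $3B\|f\|^2-2B\|P_if\|^2$, for $i=1,2$. Hence
\begin{equation}\label{eq:lower}
\mathcal E(f)-2B\|f\|^2\geq2B\big(2\|f\|^2-S\big),\qquad S=\|P_1f\|^2+\|P_2f\|^2.
\end{equation}
This shows that $\lambda_0\geq0$. The real unit vector $f_0=h(x)h(y)$ has $\mathcal E(f_0)=2B+B^2\|xyf_0\|^2=2B+\frac14$, so $\lambda_0\leq\frac14$.

Now let $f\perp f_0$, and write $P_1f=\kappa\,h(x)v(y)$ and $P_2f=w(x)h(y)$. Since $P_2f_0=f_0$, we have $w\perp h$. Therefore
\[
|\langle P_1f,P_2f\rangle|=\Big|\iint(\kappa-1)f_0\,v(y)\overline{w(x)}\,dx\,dy\Big|\leq\|(\kappa-1)f_0\|\,\|P_1f\|\,\|P_2f\|.
\]
Moreover $\|(\kappa-1)f_0\|^2\leq\frac14B^2\|x^2yf_0\|^2=3/(32B)<1/64$. It follows that
\[
S^2=\langle f,P_1f+P_2f\rangle^2\leq\|f\|^2\,\|P_1f+P_2f\|^2\leq\tfrac98S\|f\|^2.
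\]
So $S\leq\frac98\|f\|^2$, and the right side of the inequality in \eqref{eq:lower} is at least $\frac74B\|f\|^2$. By the min-max principle, $\lambda_1\geq7\pi k$.
\end{proof}

In particular, $\Delta_k$ has a unique ground state $\psi_0$, up to a scalar, for every $k\geq1$. The $4k^2$ sections $\theta_k^j\psi_0$ are an orthogonal basis of the lowest eigenspace of $\Delta^{(k)}$, which is the almost K\"ahler quantization of $M$.

\end{document}
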